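\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\def\mz{{\mathbb{Z}}}
\def\ma{{\mathbb{A}}}
\def\proj{{\mathbb{P}}}
\def\gl{{\mathrm{Gl}}}
\def\rep{{\mathcal{R}}}
\def\moduli{{\mathcal{M}}}
\def\stables{{\mathcal{S}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{On smoothness of quiver moduli: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Domokos proved that the connected quivers with only smooth moduli spaces are the Dynkin and extended Dynkin quivers, and that their non-empty moduli spaces are projective or affine spaces. We give a short proof in arbitrary characteristic. Singular points are found by counting dimensions, and the moduli spaces of an extended Dynkin quiver are identified by a characteristic polynomial.
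\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic, and $Q$ is a finite quiver with vertices $Q_0$ and arrows $Q_1$. An arrow $a$ goes from $a_-$ to $a_+$; loops and oriented cycles may occur. The representations of dimension vector $\alpha$ form the vector space $\rep(\alpha):=\bigoplus_{a\in Q_1}k^{\alpha(a_+)\times\alpha(a_-)}$, and their isomorphism classes are the orbits of the base change group $\gl(\alpha):=\prod_{i\in Q_0}\gl_{\alpha(i)}(k)$. We say that a \emph{general} representation has some property if the property holds on a dense open subset of $\rep(\alpha)$. Dimension vectors are ordered coordinatewise, and $|\alpha|:=\sum_i\alpha(i)$.

For a weight $\theta\in\mz^{Q_0}$ put $\theta(\alpha):=\sum_i\theta(i)\alpha(i)$. A representation of dimension vector $\alpha$ is \emph{$\theta$-semistable} if $\theta(\alpha)=0$ and $\theta(\beta)\ge0$ for the dimension vector $\beta$ of each subrepresentation. It is \emph{$\theta$-stable} if in addition $\alpha\ne0$ and the inequality is strict for $0<\beta<\alpha$. We use the following results of King \cite{king}. The semistable representations form an abelian category whose simple objects are the stable ones. The semistable locus $\rep(\alpha)^{ss}$ is open, and there is a surjective categorical quotient $\pi:\rep(\alpha)^{ss}\to\moduli(Q,\alpha,\theta)$ onto a quasiprojective variety, which is projective if $Q$ has no oriented cycles. Two points lie in the same fibre of $\pi$ exactly when they have the same stable composition factors, counted with multiplicity. In particular, a non-empty moduli space is irreducible, and its points correspond to direct sums of stable representations.

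Our subject is Theorem 3.1 of Domokos \cite{domokos}, restated below as Theorem~\ref{thm:main}. In \cite{domokos} the singular points come from Schur roots, from the local quivers of Adriaenssens and Le Bruyn \cite{adriaenssens-lebruyn} (hence from Luna's slice theorem and its extension to positive characteristic), and from the invariant theory of $3\times3$ matrices. The extended Dynkin case is deduced from the work of Domokos and Lenzing \cite{domokos-lenzing} on concealed-canonical algebras, and oriented cycles are handled by an embedding theorem for the doubling of a vertex. Chindris \cite{chindris} later treated quivers without oriented cycles using the $\theta$-stable decomposition of Derksen and Weyman \cite{derksen-weyman}. In characteristic zero, Bobi\'nski \cite{bobinski} described the moduli spaces of tame quasitilted algebras using their representation theory, and Chindris and Kinser \cite{chindris-kinser} proved a general decomposition theorem for moduli spaces.

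The proof given here needs none of these results, nor the classification of indecomposable representations. Besides King's construction, it uses the linear algebra recalled at the start of Section~\ref{sec:count}, elementary dimension theory, and Zariski's Main Theorem.

Several of its ingredients are borrowed. Lemma~\ref{lemma:sub} and the weight in Lemma~\ref{lemma:stable} are due to Schofield \cite{schofield-general}, and Lemma~\ref{lemma:stable} is a variant of Kac's argument for the fundamental set \cite{kac}. The statement of Proposition~\ref{prop:singular} can be read off from local quivers (see \cite{adriaenssens-lebruyn}, and Lemma 3.1 in \cite{abv}); our direct proof is modelled on van der Waerden's purity theorem. The polynomial in Section~\ref{sec:tame} is Schofield's determinant \cite{schofield-semi} evaluated on a pencil of representations. One-parameter families and determinants are classical tools for tame quivers (see \cite{ringel-tame}, \cite{domokos-lenzing}, \cite{bobinski}), and concluding from a finite birational morphism onto a normal variety is also the strategy of \cite{chindris-kinser}.

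Section~\ref{sec:count} produces the singular points, Section~\ref{sec:tame} treats extended Dynkin quivers, and the theorem is deduced in Section~\ref{sec:main}.

\section{Finding singular points by counting dimensions}\label{sec:count}

Write $\langle\beta,\alpha\rangle:=\sum_i\beta(i)\alpha(i)-\sum_a\beta(a_-)\alpha(a_+)$ and $q(\alpha):=\langle\alpha,\alpha\rangle$. For $V\in\rep(\beta)$ and $W\in\rep(\alpha)$, the linear map
\begin{gather*}
d^V_W:\bigoplus_{i\in Q_0}\Hom_k(V(i),W(i))\to\bigoplus_{a\in Q_1}\Hom_k(V(a_-),W(a_+)),\\
d^V_W(\varphi)(a):=\varphi(a_+)V(a)-W(a)\varphi(a_-),
\end{gather*}
has kernel $\Hom(V,W)$ and cokernel $\Ext^1(V,W)$, see \cite{ringel-species}. So $\dim\Hom(V,W)$ is upper semicontinuous in $(V,W)$, and
\begin{equation}\label{eq:euler}
\dim\Hom(V,W)-\dim\Ext^1(V,W)=\langle\beta,\alpha\rangle .
\end{equation}
The orbit of $V$ has codimension $\dim\End(V)-q(\beta)$ in $\rep(\beta)$. For stable $V$ this is $1-q(\beta)$, by Schur's Lemma.

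We also need the standard trichotomy for connected $Q$ (see \S4 of \cite{crawley-boevey}). If $Q$ is Dynkin, then $q$ is positive definite. If $Q$ is extended Dynkin, then $q$ is positive semidefinite and its integral zeros are the multiples of a dimension vector $\delta$, which has a coordinate equal to $1$; thus $\langle\delta,\beta\rangle+\langle\beta,\delta\rangle=0$ for all $\beta$. In every other case $q$ is negative on some dimension vector.

\begin{lemma}\label{lemma:sub}
For $\beta\le\alpha$, the set $Z(\beta,\alpha)$ of points of $\rep(\alpha)$ having a subrepresentation of dimension vector $\beta$ is closed, and
$$\dim Z(\beta,\alpha)\le\dim\rep(\alpha)+\langle\beta,\alpha-\beta\rangle.$$
\end{lemma}

\begin{proof}
The families of subspaces of dimension vector $\beta$ form a product of Grassmannians, which is projective of dimension $\sum_i\beta(i)(\alpha-\beta)(i)$. Preserving a given family imposes $\sum_a\beta(a_-)(\alpha-\beta)(a_+)$ independent linear conditions on $\rep(\alpha)$. Now project the incidence variety to $\rep(\alpha)$.
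\end{proof}

In particular, stability is an open condition.

\begin{lemma}\label{lemma:stable}
Let $\gamma\ne0$ be a dimension vector with $q(\gamma)<q(\beta)+q(\gamma-\beta)$ whenever $0<\beta<\gamma$. Then a general point of $\rep(\gamma)$ is stable for the weight $\theta:=\langle\,\cdot\,,\gamma\rangle-\langle\gamma,\,\cdot\,\rangle$.
\end{lemma}

\begin{proof}
Clearly $\theta(\gamma)=0$. If a general point has a subrepresentation of dimension vector $\beta$, where $0<\beta<\gamma$, then $\langle\beta,\gamma-\beta\rangle\ge0$ by Lemma~\ref{lemma:sub}. The hypothesis says that $\langle\beta,\gamma-\beta\rangle+\langle\gamma-\beta,\beta\rangle<0$. Hence $\theta(\beta)=\langle\beta,\gamma-\beta\rangle-\langle\gamma-\beta,\beta\rangle>0$.
\end{proof}

\begin{proposition}\label{prop:singular}
Let $V,V'\in\rep(\gamma)$ be non-isomorphic $\theta$-stable representations, where $q(\gamma)\le-2$. Then $\moduli:=\moduli(Q,2\gamma,\theta)$ is singular at $\xi:=\pi(V\oplus V')$.
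\end{proposition}

\begin{proof}
Set $r:=-q(\gamma)$, $n:=\dim\rep(2\gamma)$ and $g:=\dim\gl(2\gamma)$. There are no non-zero homomorphisms between $V$ and $V'$, so both $\Ext^1$ spaces between them have dimension $r\ge2$ by (\ref{eq:euler}). Take extensions
$$0\to V\to E_j\to V'\to0\qquad(j=1,2)$$
with linearly independent classes $\eta_1,\eta_2$. Then $E_1,E_2\in\pi^{-1}(\xi)$. A homomorphism $E_1\to E_j$ maps $V$ to $V$. It is determined by the scalars $\lambda,\mu$ that it induces on $V$ and $V'$, and these satisfy $\lambda\eta_1=\mu\eta_j$. Therefore
$$\End(E_1)=k\quad\mbox{ and }\quad\Hom(E_1,E_2)=0.$$

We claim that
\begin{equation}\label{eq:bounds}
\dim\moduli\le n-g+1\quad\mbox{ and }\quad\dim\pi^{-1}(\xi)\le g+r-2.
\end{equation}
Since $\End(E_1)=k$, a general orbit has dimension $g-1$. The map $\pi$ is constant on orbits, and the first bound follows. Apart from the orbit of $V\oplus V'$, of dimension $g-2$, the fibre $\pi^{-1}(\xi)$ consists of the non-split extensions of $V$ and $V'$, in either order. Proportional classes give isomorphic representations, so one coordinate of the class may be normalized to $1$. Thus these extensions are covered by the images of finitely many copies of $(\gl(2\gamma)/k^\times)\times\ma^{r-1}$, which gives the second bound.

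Suppose that $\moduli$ is smooth at $\xi$. Then near $(\xi,\xi)$ the diagonal of $\moduli\times\moduli$ is defined by $\dim\moduli$ equations. Let $F$ be an irreducible component through $(E_1,E_2)$ of
$$\{(x,y)\in\rep(2\gamma)^{ss}\times\rep(2\gamma)^{ss}\mid\pi(x)=\pi(y)\}.$$
Krull's height theorem and (\ref{eq:bounds}) give
\begin{equation}\label{eq:lower}
\dim F\ge2n-\dim\moduli\ge n+g-1.
\end{equation}

Let $F^\circ$ consist of those $(x,y)\in F$ for which $\Hom(x,y)=0$ and every dimension vector of a subrepresentation of $x$ also occurs for $E_1$. It contains $(E_1,E_2)$, and is open in $F$ by semicontinuity and Lemma~\ref{lemma:sub}. If $(x,y)\in F^\circ$, then $x$ is not stable, for otherwise $\pi(x)=\pi(y)$ would force $x\cong y$. So $x$, and therefore $E_1$, has a subrepresentation of dimension vector $\beta$ with $0<\beta<2\gamma$ and $\theta(\beta)=0$. Such a subrepresentation of $E_1$ is semistable, so it is one of the two composition factors, and $\beta=\gamma$.

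The first projection therefore maps $F^\circ$ into $Z(\gamma,2\gamma)$, which has dimension at most $n-r$ by Lemma~\ref{lemma:sub}. Its fibre over $E_1$ is non-empty and lies in $\{E_1\}\times\pi^{-1}(\xi)$. Hence
$$\dim F=\dim F^\circ\le(n-r)+(g+r-2)=n+g-2,$$
contradicting (\ref{eq:lower}).
\end{proof}

\section{A characteristic polynomial for extended Dynkin quivers}\label{sec:tame}

In this section $Q$ is extended Dynkin, $\alpha$ and $\theta$ are fixed, and the moduli space $\moduli:=\moduli(Q,\alpha,\theta)$ is assumed to be non-empty.

\begin{proposition}\label{prop:tame}
If $Q$ is an oriented cycle, then $\moduli$ is an affine space. Otherwise $\moduli$ is a projective space.
\end{proposition}

Two Lemmas will precede the proof. First we choose a vertex $e$ with $\delta(e)=1$.

If $Q$ is an oriented cycle (possibly a single loop), then $\delta=(1,\ldots,1)$. Number the vertices $0,1,2,\ldots$ along the cycle, and choose $e$ to maximize $P_e$, where $P_j:=\sum_{i<j}\theta(i)$. This choice will matter only at the very end.

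Otherwise $Q$ has no oriented cycles, and we may take $e$ to be a sink. Indeed, in type $\widetilde A$ any sink will do. In types $\widetilde D$ and $\widetilde E$ a vertex with $\delta(e)=1$ is a leaf, so it is a sink in $Q$ or in $Q^{\mathrm{op}}$, and transposing matrices gives $\moduli(Q,\alpha,\theta)\cong\moduli(Q^{\mathrm{op}},\alpha,-\theta)$.

Given $A,B\in\rep(\delta)$ and an $n\times n$ matrix $T$, define
$$V(T):=A\otimes I+B\otimes T\in\rep(n\delta),\qquad V_t:=A+tB\quad(t\in k).$$
If $T$ is diagonalizable with eigenvalues $t_1,\ldots,t_n$, then $V(T)\cong V_{t_1}\oplus\cdots\oplus V_{t_n}$.

\begin{lemma}\label{lemma:pencil}
One can choose $A$ and $B$, with $B(a)=0$ unless $a_+=e$, so that

(i) the representations $V_t$ are pairwise non-isomorphic;

(ii) for each $n\ge1$, a general point of $\rep(n\delta)$ is isomorphic to $V(T)$ for some diagonalizable $T$.
\end{lemma}

\begin{proof}
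The points described in (ii) form a constructible set, so it is enough to show that they are dense. For an oriented cycle, let $V(T)$ have $T$ on the arrow ending at $e$ and $I$ on the other arrows. Then (i) and (ii) are clear.

Now let $e$ be a sink, and obtain $\delta'$ from $\delta$ by replacing its coordinate at $e$ by $0$. Then $q(\delta')=1$, and $q\ge1$ on all non-zero dimension vectors vanishing at $e$. So Lemma~\ref{lemma:stable} applies to $\delta'$, and yields $U\in\rep(\delta')$ with $\End(U)=k$. The orbit of $U\otimes k^n$ is dense in $\rep(n\delta')$, because its codimension is $n^2-q(n\delta')=0$.

As $\delta$ lies in the radical of $q$, the space $H:=\bigoplus_{a_+=e}U(a_-)$ has dimension $2\delta(e)=2$. Fix a basis of $H$. A point of $\rep(n\delta)$ which agrees with $U\otimes k^n$ away from $e$ is given by a linear map $H\otimes k^n\to k^n$, that is, by a pair $(T_0,T_1)$ of $n\times n$ matrices. Let $V(T)$ be given by $(I,T)$; this defines $A$ and $B$. For a general pair, $T_0$ is invertible and $T_0^{-1}T_1$ is diagonalizable, and a base change at $e$ turns the pair into $(I,T_0^{-1}T_1)$. This proves (ii). An isomorphism $V_s\to V_t$ is scalar on $U$ and scalar at $e$, so $(1,s)$ and $(1,t)$ are proportional. This proves (i).
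\end{proof}

Denote by $\stables$ the set of isomorphism classes of $\theta$-stable representations with dimension vector at most $\alpha$.

\begin{lemma}\label{lemma:cofinite}
If $\stables$ is infinite, then all but finitely many $V_t$ are stable, and all but finitely many members of $\stables$ are of the form $V_t$.
\end{lemma}

\begin{proof}
Suppose that $\rep(\beta)$ contains more than one stable orbit; this happens for some $\beta\le\alpha$. These orbits have codimension $1-q(\beta)$ and cannot all be dense. So $q(\beta)=0$, that is, $\beta=n\delta$. A general point of $\rep(\beta)$ is stable, hence indecomposable. By Lemma~\ref{lemma:pencil} (ii) we get $n=1$, and some $V_t$ is stable. By openness, all but finitely many $V_t$ are stable. The remaining stable orbits in $\rep(\delta)$ have codimension $1$ and lie in a proper closed subset, again by Lemma~\ref{lemma:pencil} (ii). So there are only finitely many of them.
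\end{proof}

\begin{trivlist}\item[]{\it Proof of Proposition~\ref{prop:tame}.}
If $\stables$ is finite, then $\moduli$ is finite and irreducible, so it is a point. Assume that $\stables$ is infinite.

\smallskip
{\it Step 1: the polynomial.} Let $W$ be semistable of any dimension vector $\beta$. By Lemmas~\ref{lemma:pencil} (i) and \ref{lemma:cofinite}, some $V_s$ is stable and is not a composition factor of $W$. Then $\Hom(V_s,W)=\Hom(W,V_s)=0$, so $\langle\delta,\beta\rangle\le0$ and $\langle\beta,\delta\rangle\le0$ by (\ref{eq:euler}). The sum of these two numbers is zero, so both vanish. Thus $d^{V_t}_W$ is a square matrix, invertible for $t=s$, and
$$\chi_W(t):=\det d^{V_t}_W\in k[t]$$
is a non-zero polynomial. Its roots are the $t$ with $\Hom(V_t,W)\ne0$. Its degree is at most $\beta(e)$, because $t$ occurs only in the $\beta(e)$ columns belonging to $\varphi(e)$, and there linearly.

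Write $\sim$ for equality up to a non-zero constant factor. Isomorphic representations have proportional polynomials, and
\begin{equation}\label{eq:chi}
\chi_{W\oplus W'}\sim\chi_W\chi_{W'},\qquad\chi_{V_s}\sim t-s\quad\mbox{whenever $V_s$ is semistable.}
\end{equation}
The first relation comes from a block decomposition. For the second, note that $\chi_{V_s}$ is non-zero, has degree at most $1$, and vanishes at $s$.

The map $W\mapsto[\chi_W]$ is a $\gl(\alpha)$-invariant morphism on $\rep(\alpha)^{ss}$, so it descends to a morphism
$$\Phi:\moduli\to\proj(k[t]_{\le\alpha(e)}).$$
The fibres of $\Phi$ are finite. Indeed, if $V_s$ is a summand of $W$, then $s$ is a root of $\chi_W$. So by Lemma~\ref{lemma:cofinite}, only finitely many members of $\stables$ occur as summands of the points in a given fibre.

\smallskip
{\it Step 2: a rational inverse.} By Lemma~\ref{lemma:cofinite}, $\moduli$ is the union of finitely many sets
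$$\{\pi(V_{t_1}\oplus\cdots\oplus V_{t_m}\oplus E)\mid V_{t_1},\ldots,V_{t_m}\mbox{ stable}\},$$
each with a fixed $m\ge0$ and a fixed semistable $E$ (possibly zero). Since $\moduli$ is irreducible, one of these sets is dense. Fix the corresponding $m$ and $E$. The set stays dense if we require the $t_i$ to be distinct. By (\ref{eq:chi}), $\Phi$ sends its points to $[\chi_E\prod_i(t-t_i)]$. So $\Phi(\moduli)$ lies in the linear subspace
$$L:=\proj(\chi_E\cdot k[t]_{\le m})\cong\proj^m.$$

Let $\Omega\subseteq L$ be the dense open set of points $[\chi_E\,p]$, where $p$ is monic of degree $m$ with distinct roots $t_i$, and all $V_{t_i}$ are stable. Writing $C_p$ for the companion matrix of $p$, define a morphism
$$\sigma:\Omega\to\moduli,\qquad[\chi_E\,p]\mapsto\pi(V(C_p)\oplus E).$$
Since $V(C_p)\cong V_{t_1}\oplus\cdots\oplus V_{t_m}$, the image of $\sigma$ is dense and $\Phi\circ\sigma$ is the identity. Hence $\Phi:\moduli\to L$ is birational. By Zariski's Main Theorem (\cite{mumford}, III.9), a birational morphism with finite fibres from an irreducible variety to a normal variety is an open immersion. So $\Phi$ identifies $\moduli$ with a dense open subset of $L$.

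\smallskip
{\it Step 3: the image.} If $Q$ has no oriented cycles, then $\moduli$ is projective, so $\moduli\cong L\cong\proj^m$.

Let $Q$ be an oriented cycle. Block elimination in $d^{V_t}_W$ shows that $\chi_W$ is, up to sign, the characteristic polynomial of the composite of the maps of $W$ around the cycle, starting at $e$. So its degree is exactly $\dim W(e)$, and $\Phi(\moduli)$ lies in the chart $\{[\chi_E\,p]\mid\deg p=m\}\cong\ma^m$. By (\ref{eq:chi}), every point of this chart is attained provided that every $V_t$ is semistable. We have $\theta(\delta)=0$, since some $V_t$ is stable. For $t\ne0$ the representation $V_t$ is simple. A non-zero subrepresentation of $V_0$ is supported on an arc $j,j+1,\ldots,e-1$ of the cycle, and $\theta$ takes the value $P_e-P_j\ge0$ on it. So every $V_t$ is semistable, and $\moduli\cong\ma^m$.
\hfill$\square$\end{trivlist}

\section{The quivers with smooth moduli spaces}\label{sec:main}

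\begin{theorem}[Domokos \cite{domokos}]\label{thm:main}
For a finite connected quiver $Q$, each of the following conditions implies the other two.
\begin{itemize}
\item[(1)] Every non-empty moduli space $\moduli(Q,\alpha,\theta)$ is smooth.
\item[(2)] Every non-empty moduli space $\moduli(Q,\alpha,\theta)$ is isomorphic to a projective space or to an affine space.
\item[(3)] $Q$ is a Dynkin or an extended Dynkin quiver.
\end{itemize}
\end{theorem}

\begin{proof}
$(2)\implies(1)$: Projective and affine spaces are smooth.

$(1)\implies(3)$: Suppose that (3) fails. Then $q$ is negative on some dimension vector, so $f(\beta):=q(\beta)+|\beta|$ is negative on a large multiple of it. Let $\gamma$ be a minimal dimension vector with $f(\gamma)<0$. Then $\gamma\ne0$ and $q(\gamma)<-|\gamma|$, so $q(\gamma)\le-2$. For $0<\beta<\gamma$, minimality gives $f(\gamma)<0\le f(\beta)+f(\gamma-\beta)$. Cancelling the linear terms, we obtain the hypothesis of Lemma~\ref{lemma:stable}. So a general point of $\rep(\gamma)$ is $\theta$-stable for a suitable $\theta$. The stable orbits have codimension $1-q(\gamma)>0$, so there are at least two of them. By Proposition~\ref{prop:singular}, $\moduli(Q,2\gamma,\theta)$ is singular.

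$(3)\implies(2)$: The extended Dynkin case is Proposition~\ref{prop:tame}. If $Q$ is Dynkin, then a stable orbit in $\rep(\beta)$ has codimension $1-q(\beta)\le0$, so there is at most one for each $\beta$. A non-empty moduli space is then finite and irreducible, so it is a point.
\end{proof}

\begin{remark}
{\rm (i) The bound $q(\gamma)\le-2$ in Proposition~\ref{prop:singular} is sharp. For the quiver with one vertex and two loops we have $q(1)=-1$, while the quotient of the space of pairs of $2\times2$ matrices is classically known to be $\ma^5$. This is why we took $\gamma$ minimal with $q(\gamma)+|\gamma|<0$, rather than with $q(\gamma)<0$.

(ii) For the one-loop quiver, $\Phi$ is the usual characteristic polynomial of a matrix and $\sigma$ is given by the companion matrix. In general, the companion matrix is what makes Step 2 independent of the characteristic, since injectivity of $\Phi$ alone would not exclude inseparability.}
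\end{remark}

\end{document}
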